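\documentclass{article}
\usepackage{amsmath,amssymb}
\def\kon{\wedge}
\def\str{\rightarrow}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\prop#1#2{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{The Equations of Medial Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It is shown that, without a unit object, coherence for a
natural involution of the type
$(A\kon B)\kon(C\kon D)\str(A\kon C)\kon(B\kon D)$ cannot be obtained
from finitely many equations. An explicit set of equations is given
that is complete and independent. It has the least possible number of
members in every height: 4 in height 3, 11 in height 4, and $4h-6$ in
each height $h\geq5$. For formulae whose trees are complete, for which
Do\v sen and Petri\'c assumed infinitely many equations, two equations
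suffice. In the final section their assumptions for symmetric monoidal
categories are weakened.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} ({\it 2020}):
18M05, 20F05, 20F55, 20N02}

\vspace{.5ex}

\noindent{\small{\it Keywords}: medial law, coherence, independent
axiomatization, symmetric groups, affine Coxeter groups, symmetric
monoidal categories}

\section{\large\bf Introduction}
Our aim is to determine exactly which equations are needed for
coherence in a category with a biendofunctor $\kon$ and a natural
isomorphism
\[
c^m_{A,B,C,D}:(A\kon B)\kon(C\kon D)\str(A\kon C)\kon(B\kon D)
\]
inverse to itself, when there is no unit object. Coherence is meant as
in Mac Lane's theorem for symmetric monoidal categories \cite{ML63}:
two arrow terms of the same type should be equal whenever they permute
the occurrences of letters in the same way.

Do\v sen and Petri\'c \cite{DP07} call $c^m$ \emph{medial
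commutativity}. They show that in the presence of a unit object a
single hexagonal equation $(\psi c^m)$, together with conditions on the
unit, yields symmetric monoidal categories (see also Elgueta
\cite{E25}). Without the unit, they present the automorphism group of
the complete binary formula of height $n$ as the product of the
symmetric groups $S_{\binom ni}$, by equations whose number grows
exponentially with $n$ (\cite{DP07}, Section~5). The equations for other
formulae are then obtained by generalizing the indices of equations
that hold for complete formulae. This leaves open which of these
equations are needed, and in particular whether finitely many would do.
We know of no later work that settles these questions.

In Section~2 we describe all the formulae isomorphic to a given one. In
Section~3 we list a set $\E$ of equations. It consists of three single
equations, three families with one parameter, two families with two
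parameters, and the mirror images of these families. In Section~4 we
prove that $\E$ yields coherence (Theorem~1).

In Section~5 we show that for complete formulae, of all heights, two
equations of height 3 suffice (Theorem~2). These two equations yield
full coherence in every category whose objects are all isomorphic to
objects of the form $A\kon B$.

In Section~6 we prove that $\E$ cannot be improved (Theorem~3). Every
set of equations that yields coherence must have, for each member of
$\E$, a separate equation with an isomorphic source. Hence $\E$ is
independent, it has the least possible number of equations in every
height, and no finite set yields coherence. So a presentation of the
groups of complete formulae need not give coherence when its indices
are generalized.

In Section~7 we return to the unit object, and weaken the assumptions
made for symmetric monoidal categories in \cite{DP07} and \cite{E25}.

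The idea of building symmetric groups level by level comes from
\cite{DP07}. Presentations of symmetric groups by the edges of a graph,
with fork and cycle relations, may be found in \cite{RTV05}; we prove
the case we need. The finiteness question is an analogue for terms of
finite derivation type \cite{SOK94}. One dimension lower, an infinite
independent basis for the identities of entropic groupoids was found by
Poll\'ak and Szendrei \cite{PS81} (for medial groupoids in general see
\cite{JK83}). We do not use these results. We presuppose only the
Coxeter presentation of symmetric groups and the fact that the affine
Coxeter groups $\tilde A_1,\tilde A_2,\tilde A_3$ are infinite (see
\cite{H90}).

The equations of categories, the bifunctoriality of $\kon$ and the
naturality of $c^m$ are always assumed. Except in Section~7, so is the
equation saying that $c^m$ is inverse to itself. The equations we count
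are the further ones, between arrow terms built from $c^m$ and
identities with $\kon$ and composition.

\section{\large\bf Moves and rows}
The choice of letters plays no role in derivations, so we work with
\emph{shapes}, i.e.\ finite binary trees built from $\Box$ with $\kon$.
A node has an \emph{address}, which is a word in 0 (left) and 1 (right).
The length of the address is the \emph{level} of the node, and the
greatest level is the \emph{height} of the shape. A node that is not a
leaf is \emph{internal}.

If the nodes $s0$ and $s1$ are internal, the \emph{move} $m_s$ is the
arrow term with $c^m$ at $s$ and identities elsewhere. It exchanges the
subtrees at $s01$ and $s10$. We write $m$ for the move at the root. A
\emph{path} is a sequence of moves, written from left to right in the
order of application. Every arrow term is equal to a path, and for paths
our standing assumptions amount to
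\[
\begin{array}{ll}
(\mathit{inv}) & m_sm_s=1,\\[1ex]
(\mathit{com}) & m_sm_{s'}=m_{s'}m_s\quad
 \mbox{if neither address is a prefix of the other},\\[.5ex]
 & m_sm_{sijs'}=m_{sjis'}m_s\quad\mbox{for }i,j\in\{0,1\}.
\end{array}
\]
Two shapes are \emph{isomorphic} when a path joins them.

A path $f:A\str B$ induces a bijection $Gf$ from the leaves of $A$ to
those of $B$. Since paths are invertible, every equation can be written
$f=1$ with $f:A\str A$. It is \emph{valid} when $Gf$ is the identity. We
call $A$ its \emph{source}, and the height of $A$ its \emph{height}. A
shape \emph{extends} $A$ when it is obtained by substituting shapes for
the leaves of $A$. If the subtree at $s$ of some shape extends $A$, then
prefixing $s$ to the addresses in $f$ gives the \emph{instance} of the
equation at $s$. (An equation stated with repeated letters has fewer
instances, so our lower bounds apply to it too.)

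A set of valid equations is \emph{complete} when every valid equation
follows from its instances with $(\mathit{inv})$ and $(\mathit{com})$.
This says that $G$ is faithful on the free category, which is coherence.

By a \emph{tree} we mean a shape whose nodes have names, which they keep
when they are moved. We write $vs$ for the node reached from $v$ by
following $s$, and $m_v$ for the move at $v$. This move changes the
children of $v0$ and $v1$, and of no other node. In these terms
$(\mathit{com})$ says that \emph{moves at two nodes commute unless one
node is the parent of the other}.

For a tree $T$ we define, level by level, sequences of sets of nodes
called \emph{runs} and \emph{rows}. If the root $v$ is internal, then
$(\{v\})$ is the only run of level 0. A run $(J_0,\ldots,J_{l-1})$ of
level $k-1$ gives a row $(C_0,\ldots,C_l)$ of level $k$, where
\[
C_i=\{v1\mid v\in J_{i-1}\}\cup\{v0\mid v\in J_i\},
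\qquad J_{-1}=J_l=\emptyset.
\]
The sets $C_i$ are \emph{cells}. The cells $C_0$ and $C_l$ are
\emph{outer}, and the others are \emph{inner}. Now delete the leaves
from the cells of the row, and consider the maximal segments of
consecutive nonempty sets. A segment with at least two terms is a run of
level $k$. A segment with a single term $J$ gives one run $(\{v\})$ for
each $v\in J$. Note that if $l=1$, then both cells are singletons.

A \emph{place} is a pair made of an internal node and a side, left or
right. A \emph{rearrangement} of $T$ is obtained by permuting the nodes
of each inner cell among the places they occupy. By induction on the
level, every rearrangement has the same runs and rows as $T$. Let
$\R(T)$ be the set of rearrangements of $T$.

A pair $(u,w)$ with $u\in C_i$ and $w\in C_{i+1}$ is \emph{adjacent}.
The two children of a node form an adjacent pair. Conversely, an
adjacent pair can be made the children of some $v\in J_i$ by rearranging
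only $C_i$ and $C_{i+1}$. For that, choose as $v$ the parent of a member
of the pair that lies in an outer cell, if there is one.

Two distinct nodes are \emph{twins} when they belong to the same term of
a run, and this term is neither the first nor the last. Twins lie in a
common inner cell. So do their left children, and so do their right
children. Hence exchanging the names of twins is a rearrangement.

We write $T^-$ for $T$ with its last level deleted.

\prop{Lemma 1}{{\rm(a)} The trees reached from $T$ by paths are exactly
the members of $\R(T)$.

{\rm(b)} Let $S,S'\in\R(T)$. If $v$ has in $S$ the same left and right
children as $v'$ has in $S'$, then $v$ and $v'$ are equal or twins.}

\dkz (a) A move at the parent of $u$ and $w$ exchanges $u1$ and $w0$.
Since $(u,w)$ is an adjacent pair of internal nodes, $u1$ and $w0$ lie
in a common inner cell. So paths stay in $\R(T)$.

For the converse we use induction on the height. All rearrangements of
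$T^-$ are reached. Let $(u,w)$ be an adjacent pair of internal nodes on
the last level but one. Follow a path of $T^-$ that makes them siblings,
make the move at their parent, and retrace the path. This exchanges $u1$
and $w0$, and changes nothing else. On an inner cell of the last level
these transpositions of places form a complete bipartite graph, so they
generate all its permutations.

(b) If $v\neq v'$, then both children change parent, so both lie in
inner cells. If these are $C_j$ and $C_{j+1}$, then $v,v'\in J_j$ and
$0<j<l-1$.\qed

From (b), by induction from the last level towards the root, we obtain
the following.
\begin{quote}
$(\ast)$\quad If $T$ has no twins, then the path of a valid equation
leads from $T$ back to $T$, with all names restored.
\end{quote}

\section{\large\bf The equations}
Let $\kappa=\Box\kon\Box$. Put $L^0X=R^0X=X$,
$L^{n+1}X=L^nX\kon\Box$ and $R^{n+1}X=\Box\kon R^nX$, and let
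\[
\Lambda_n(X,Y,Z)=(\Box\kon L^nX)\kon(L^nY\kon L^nZ).
\]
Here $X$, $Y$ and $Z$ stand at the addresses
\[
x=010^n,\qquad y=100^n,\qquad z=110^n.
\]
Consider the palindromes
\[
\lambda_n(s)=m_sm_{s0}\cdots m_{s0^n}\cdots m_{s0}m_s,\qquad
\rho_n(s)=m_sm_{s1}\cdots m_{s1^n}\cdots m_{s1}m_s.
\]
The moves before the middle one make siblings of the nodes $s00^n$ and
$s10^n$ in the case of $\lambda_n(s)$, and of $s01^n$ and $s11^n$ in the
case of $\rho_n(s)$. Hence on $\Lambda_n$ the paths
\[
\beta=\lambda_n(1),\qquad \alpha=m\beta m,\qquad
\gamma=\alpha\beta\alpha
\]
exchange, respectively, $y1$ with $z0$, $x1$ with $z0$, and $x1$ with
$y1$. We also need the words
\[
V(a,b,c)=(abcb)^2,\qquad W(a,b,c,d)=bacbacbd.
\]

The set $\E$ contains first three equations, each shown after its
source:
\[
\begin{array}{lll}
(\psi c^m)&(\kappa\kon\kappa)\kon(\kappa\kon\kappa)&(mm_0m_1)^3=1,\\[1ex]
(c^m\,\mathrm{I})&(\kappa\kon\Box)\kon(\kappa\kon\kappa)&(mm_0mm_1)^2=1,\\[1ex]
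(K)&((\Box\kon\kappa)\kon\Box)\kon((\kappa\kon\kappa)\kon(\kappa\kon\Box))
&W(a,eae,ede,d)=1.
\end{array}
\]
In $(K)$ we have $a=m_{10}$, $d=m_1am_1$ and $e=mm_0m$. Next, for all
$n,r\geq0$, the set $\E$ contains the following equations and their
mirror images, obtained by exchanging left and right:
\[
\begin{array}{ll}
(B_n)&\Lambda_n(\kappa,\kappa,\kappa)\\
&\qquad(\alpha\beta)^3=1,\\[1ex]
(D_n)&\Lambda_n(\kappa,\kappa,\kappa\kon\kappa)\\
&\qquad(\gamma m_z)^2=1,\\[1ex]
(Q_n)&\Lambda_n(\kappa\kon\kappa,\kappa\kon\kappa,\kappa)\\
&\qquad W(m_x,\gamma m_y\gamma,m_y,\gamma m_x\gamma)=1,\\[1ex]
(F_{n,r})&\Lambda_n(\Box\kon L^r\kappa,\;\Box\kon L^r\kappa,\;
 L^r\kappa\kon L^r\kappa)\\
&\qquad V(t,\alpha t\alpha,\beta t\beta)=1,\quad\mbox{for }t=\lambda_r(z),\\[1ex]
(H_{n,r})&\Lambda_n(R^r\kappa\kon R^r\kappa,\;\Box\kon R^r\kappa,\;
 R^r\kappa\kon\Box)\\
&\qquad V(t,\alpha t\alpha,\beta\alpha t\alpha\beta)=1,\quad
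 \mbox{for }t=\rho_r(x).
\end{array}
\]
The equations $(\psi c^m)$ and $(c^m\,\mathrm{I})$ are those so named in
\cite{DP07}. The equation $(B_0)$ and its mirror image are the two forms
of $(c^m\,\mathrm{II})$ found there.

To read these equations, call the internal nodes of greatest level in a
source \emph{marked}. We name them as follows:
\[
\begin{array}{l|l|l}
 &u,u',\ldots&w,w',\ldots\\ \hline
(B_n)&x,\;y&z\\
(K)&100,\;001&101,\;110\\
(Q_n)&x0,\;y0&x1,\;y1\\
(F_{n,r})&z00^r,\;x10^r,\;y10^r&z10^r\\
(H_{n,r})&x01^r&x11^r,\;z01^r,\;y11^r
\end{array}
\]
In these five equations the paths $\alpha$ and $\beta$ of $(B_n)$, and
the arguments of $V$ and $W$, all have the form $fm_sf^{-1}$. Here $f$
consists of moves nearer to the root, and makes a pair of marked nodes
the children of $s$. The pairs are, in order,
\[
\begin{array}{ll}
(u,w),\;(u',w)&\mbox{in }(B_n),\\
(u,w),\;(u',w),\;(u',w'),\;(u,w')&\mbox{in }(K)\mbox{ and }(Q_n),\\
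(u,w),\;(u',w),\;(u'',w)&\mbox{in }(F_{n,r}),\\
(u,w),\;(u,w'),\;(u,w'')&\mbox{in }(H_{n,r}).
\end{array}
\]
Likewise $mm_0m$ and $m_1$ in $(c^m\,\mathrm{I})$ belong to the pairs
$(00,10)$ and $(10,11)$. The path belonging to $(u,w)$ transposes the
leaves $u1$ and $w0$, which shows that these equations are valid. The
equation $(D_n)$ is valid because $\gamma$ and $m_z$ give disjoint
transpositions, and $(\psi c^m)$ is valid because $m$ and $m_0m_1$
permute the three digits of the addresses of leaves by the
transpositions $(1\,2)$ and $(2\,3)$.

Each source has one run on every level except the last. The sizes of the
terms of its runs on the levels $2,3,\ldots$ are as follows, with
exponents for repetition:
\[
\begin{array}{ll@{\qquad}ll}
(\psi c^m)&(1,2,1)&(D_n)&(2,1)^{n+1}(1,1)\\
(c^m\,\mathrm{I})&(1,1,1)&(Q_n)&(2,1)^{n+1}(2,2)\\
(K)&(1,1,1)(2,2)&(F_{n,r})&(2,1)^{n+1}(3,1)^{r+1}\\
(B_n)&(2,1)^{n+1}&(H_{n,r})&(2,1)^{n+1}(1,3)^{r+1}.
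\end{array}
\]
For mirror images each bracket is reversed. By Lemma~1, no two sources
are isomorphic, and only the source of $(\psi c^m)$ has twins.

The height of $(B_n)$ is $n+3$, that of $(D_n)$ and $(Q_n)$ is $n+4$,
and that of $(F_{n,r})$ and $(H_{n,r})$ is $n+r+4$. So $\E$ has 4
equations of height 3, 11 of height 4, and $4h-6$ of each height
$h\geq5$.

The next lemma explains where the sources come from.

\prop{Lemma 2}{Let $C,C'$, and in {\rm(a)} also $C''$, be consecutive
cells of a row of level $k$. By rearranging cells of levels at most $k$,
given distinct nodes can be brought to the following addresses, relative
to some node $g$:

{\rm(a)} $u\in C$, $v\in C'$ and $w\in C''$ to $00$, $10$ and $11$, and
a further node of $C'$, if one is given, to $01$;

{\rm(b)} $u,u'\in C$ and $w\in C'$ to $x$, $y$ and $z$, for some $n$;

{\rm(c)} $u,u'\in C$ and $w,w'\in C'$ to the marked addresses of $(K)$,
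of some $(Q_n)$, or of the mirror image of some $(Q_n)$;

{\rm(d)} $u,u',u''\in C$ and $w\in C'$ to the marked addresses of some
$(F_{n,r})$ or of the mirror image of some $(H_{n,r})$.

\noindent The mirror images of these statements hold too. If the given
nodes are internal, the subtree at $g$ extends the source of the
corresponding equation.}

\dkz We use induction on $k$. Let the row come from the run
$(J_0,\ldots,J_{l-1})$, and let $C=C_i$. In every case $l\geq2$, so $C$
and $C'$ are not both outer. We first choose parents and put the given
nodes under them, and then we rearrange the levels nearer to the root.
For a node in an outer cell we always choose its actual parent.

(a) Take $p\in J_i$ and $q\in J_{i+1}$. Arrange $p0=u$, $q0=v$ and
$q1=w$, with the further node as $p1$. Then make $p$ and $q$ siblings.

(b) If $C$ is inner, take $p\in J_{i-1}$ and $q\in J_i$. Arrange $p1=u$,
$q0=u'$ and $q1=w$, and make $p$ and $q$ siblings; here $n=0$. If $C$ is
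outer, then $u=p0$ and $u'=p'0$ with $p,p'\in J_0$. Arrange $q0=w$ for
some $q\in J_1$, and apply (b) to $p,p',q$. This increases $n$ by one.

(c) If both cells are inner, take $p\in J_{i-1}$, $q\in J_i$ and
$q'\in J_{i+1}$. Arrange $p1=u'$, $q0=u$, $q1=w$ and $q'0=w'$, and apply
(a) to $p,q,q'$. This gives $(K)$. If $C$ is outer, let $p$ and $p'$ be
the parents of $u$ and $u'$. Arrange $p1=w$ and $p'1=w'$, and apply (b)
to $p,p'$ and any $q\in J_1$. This gives $(Q_n)$. The case where $C'$ is
outer is the mirror image.

(d) If $C$ is outer, pass to the parents as in (b), and apply (d) to
them. This increases $r$ by one. If $C$ is inner, then
$|J_{i-1}|+|J_i|\geq3$. Take $p\in J_{i-1}$ and $q\in J_i$, and arrange
$q0=u$, $p1=u'$ and $q1=w$. If $J_{i-1}$ has another node $p'$, arrange
$p'1=u''$ and apply (b) to $p,p',q$. This gives $(F_{n,0})$. Otherwise
$J_i$ has another node $q'$. Arrange $q'0=u''$ and apply the mirror
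image of (b) to $q,q',p$. This gives the mirror image of $(H_{n,0})$.

Finally, every internal node of these sources is marked or is an
ancestor of a marked node. The only exception is $z$ in $(Q_n)$, for
which we chose the internal node $q$.\qed

\section{\large\bf Coherence}
We begin with two lemmas about groups. By an involution we mean an
element whose square is 1.

\prop{Lemma 3}{Let $a,b,c,d$ be involutions with
$(ab)^3=(bc)^3=(cd)^3=(da)^3=1$ and $W(a,b,c,d)=W(d,c,b,a)=1$. Then
$ac=ca$, $bd=db$ and $d=acbca$.}

\dkz Put $e=acbac$ and $t=(ac)^2$. The equation $W(a,b,c,d)=1$ says that
$d=beb$. So $e=e^{-1}$, which gives $tbt=b$. Hence each of $a$, $b$ and
$c$ conjugates $t$ into $t^{-1}$. With $ac=tca$ and $aca=tc$ we obtain
\begin{align*}
e&=t^{-1}acbca=t^{-1}abcba,\\
d&=beb=t\,(bab)c(bab)=t\,ab(aca)ba=t^2abcba=t^3e,\\
abcb&=b(aba)cb=t^{-1}(ba)(bc)(ab).
\end{align*}
Therefore $da=t\cdot(ba)(bc)(ba)^{-1}$. The second factor commutes with
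$t$, and its cube is 1. So $t^3=(da)^3=1$, and $d=e=bdb$. In the same
way $W(d,c,b,a)=1$ gives $ac=ca$, and then $d=e=acbca$.\qed

\prop{Lemma 4}{Let $P$ and $P'$ be disjoint nonempty finite sets, and
let $t_{u,w}$, for $u\in P$ and $w\in P'$, be involutions in a group.
Suppose that

{\rm(S1)} $(ab)^3=1$ for any two of them with one index in common;

{\rm(S2)} $V(a,b,c)=1$ for any three of them with one index in common;

{\rm(S3)} $ac=ca$ and $d=acbca$ whenever $a,b,c,d$ are
$t_{u,w},t_{u',w},t_{u',w'},t_{u,w'}$, with $u\neq u'$ and $w\neq w'$.

\noindent Then $(u\,w)\mapsto t_{u,w}$ extends to a homomorphism from
the symmetric group on $P\cup P'$.}

\dkz Enumerate $P$ as $u_1,u_2,\ldots$ and $P'$ as $w_1,w_2,\ldots$, and
put
\[
\xi_i=t_{u_i,w_1},\quad \zeta_j=t_{u_1,w_j},\quad
a_i=\xi_i\xi_{i+1}\xi_i,\quad b_j=\zeta_j\zeta_{j+1}\zeta_j.
\]
Conjugation by $a_i$ exchanges $\xi_i$ and $\xi_{i+1}$ by (S1), and
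fixes the other $\xi$'s by (S2). It follows that the sequence
$\ldots,a_2,a_1,\xi_1$ satisfies the Coxeter relations of a symmetric
group. The same holds for $\xi_1=\zeta_1,b_1,b_2,\ldots$

For $j\geq2$, the element $b_j$ commutes with $\xi_1$, and by (S3) with
the other $\xi$'s. So it commutes with every $a_i$. Similarly, $a_i$ for
$i\geq2$ commutes with every $b_j$. The elements $\xi_2,\xi_1,\zeta_2$
satisfy the Coxeter relations of $S_4$, where $a_1$ and $b_1$ are
disjoint transpositions, so these commute too.

Hence $\ldots,a_1,\xi_1,b_1,\ldots$ define a homomorphism from the
symmetric group on $\ldots,u_2,u_1,w_1,w_2,\ldots$ It sends
$(u_i\,w_1)$ to $\xi_i$ and $(u_1\,w_j)$ to $\zeta_j$. By (S3) it sends
$(u_i\,w_j)$ to $t_{u_i,w_j}$.\qed

\prop{Theorem 1}{The set $\E$ is complete.}

The proof takes the rest of this section, and goes by induction on the
height. In heights 0 and 1 there are no moves. Let $T$ have height
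$k+1\geq2$. The induction hypothesis is that two paths from the shape of
$T^-$ are equal if they have the same target and the same image under
$G$.

Let $U$ be the set of internal nodes of $T$ of level $k$. For
$S\in\R(T^-)$, let $[S]$ be the shape obtained from $S$ by substituting
$\kappa$ for the nodes in $U$. So $[T^-]$ is the shape of $T$. On $[S]$
we call the moves of level $k-1$ \emph{last} moves, and the others
\emph{upper} moves. The upper moves are the moves of $S$, while a last
move changes neither $S$ nor $[S]$. By the induction hypothesis and
substitution, all upper paths from $S$ to $S'$ give the same arrow
\[
h(S,S'):[S]\str[S'].
\]

Let $(u,w)$ be an adjacent pair in $U$. Choose $S\in\R(T^-)$ in which
$u$ and $w$ are the children of a node $v$, and put
\[
\tau^S_{u,w}=h(T^-,S)\,m_v\,h(S,T^-).
\]
This is an involution in the automorphism group of $[T^-]$, and $G$
sends it to the transposition of $u1$ and $w0$.

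\prop{Proposition 1}{The arrow $\tau^S_{u,w}$ does not depend on $S$.}

\dkz We omit the lower indices, and start with two observations.

(i) Suppose that $S'$ is obtained from $S$ by exchanging the names of
two twins of level $k-1$. Then $h(S,S')=1$ by the induction hypothesis,
and $u$ and $w$ have the same addresses in $S$ and $S'$. So
$\tau^S=\tau^{S'}$. By Lemma 1(b), we may therefore assume that $u$ and
$w$ have the same parent $v$ in the trees to be compared.

(ii) Let $S_v$ be $S$ with $u$ and $w$ deleted, so that $v$ is a leaf.
If $S'_v\in\R(S_v)$, then Lemma 1(a) gives a path from $S$ to $S'$ with
no move at the parent of $v$. This path commutes with $m_v$ by
$(\mathit{com})$, and so $\tau^S=\tau^{S'}$.

Let $v$ belong to the term $J_j$ of its run. Deleting $u$ and $w$
affects only the row that comes from this run. If $|J_j|>1$, the run
survives with $v$ removed, and (ii) applies to any two trees. If
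$J_j=\{v\}$, the run breaks at $J_j$, but its inner cells other than
$C_j$ and $C_{j+1}$ remain inner. So, up to mirror image, it remains to
treat the case where $S'$ is obtained from $S$ by exchanging the right
children of two nodes $p,p'\in J_{j-1}$.

Suppose first that $p$ and $p'$ are twins, and exchange their names in
$S'$. The result differs from $S$ by the exchange of $p$ with $p'$ and
of $p0$ with $p'0$. The latter two nodes lie in the inner cell
$C_{j-1}$. So (i) and (ii) give $\tau^S=\tau^{S'}$.

Suppose next that they are not twins. By (ii) we may rearrange the
levels below $k$ in the same way in $S$ and $S'$. By Lemma 2(b) we may
then assume that $p,p',v$ are $gx,gy,gz$. The path $\gamma$ at $g$ leads
from $S$ to $S'$, and the instance of $(D_n)$ at $g$ says that it
commutes with $m_v$. So again $\tau^S=\tau^{S'}$.\qed

From now on we write $\tau_{u,w}$. By inserting $h(S,T^-)h(T^-,S)$
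before and after each last move, with $S$ the current tree, we obtain
the following.
\begin{quote}
$(\ast\ast)$\quad A path that leads from $S$ to $S'$ is equal to
$h(S,T^-)\,t\,h(T^-,S')$. Here $t$ is the product, in order, of the
$\tau_{u,w}$ for the pairs at whose parents the last moves are made.
\end{quote}

\prop{Proposition 2}{A product of arrows $\tau_{u,w}$ that $G$ sends to
the identity is equal to $1$.}

\dkz We attach $\tau_{u,w}$ to the inner cell that contains $u1$ and
$w0$.

Two arrows attached to different cells commute. If their pairs are
disjoint, then both pairs can be made siblings at once, because the two
parents are chosen in different terms of runs. Then $(\mathit{com})$
applies. Otherwise the pairs are $(u,v)$ and $(v,w)$, and we apply Lemma
2(a), the equation $(c^m\,\mathrm{I})$ and $(\ast\ast)$.

The arrows attached to one cell have their indices in two consecutive
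terms $P$ and $P'$ of a run. For any choice of indices, in any order,
Lemma~2 provides an instance of an equation of $\E$ with these indices
as marked nodes. By $(\ast\ast)$ this instance becomes a relation among
the $\tau$'s. In this way $(B_n)$ and its mirror image give (S1), while
$(F_{n,r})$, $(H_{n,r})$ and their mirror images give (S2). The equation
$(K)$ or $(Q_n)$ gives $W(a,b,c,d)=1$, and exchanging $w$ and $w'$ gives
$W(d,c,b,a)=1$. Then Lemma~3 yields (S3). With the mirror image of
$(Q_n)$ the roles of $P$ and $P'$ are exchanged, which leaves (S3)
unchanged.

By Lemma~4 there is a homomorphism from the product of the symmetric
groups on the inner cells of level $k+1$ that sends $(u1\;w0)$ to
$\tau_{u,w}$. The proposition follows.\qed

For twins $u,u'\in U$, let $\eta_{u,u'}$ be $h(T^-,S)$, where $S$ is
$T^-$ with $u$ and $u'$ exchanged. This is an automorphism of $[T^-]$.

\prop{Proposition 3}{Let $u,u'\in U$ be twins, and let $v,w\in U$ be
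such that $(v,u)$ and $(u,w)$ are adjacent. Then
\[
\eta_{u,u'}=(\tau_{v,u}\tau_{v,u'}\tau_{v,u})
(\tau_{u',w}\tau_{u,w}\tau_{u',w}).
\]}

\dkz By Lemma 2(a), choose $S$ in which $v,u,u',w$ are
$g00,g01,g10,g11$. The move $m_g$ is an automorphism of the shape $[S]$.
By the induction hypothesis $\eta_{u,u'}=h(T^-,S)\,m_g\,h(S,T^-)$, since
both sides are upper paths that exchange the leaves $u$ and $u'$ of
$T^-$ and fix the others. By $(\psi c^m)$,
\[
m_g=m_{g0}m_{g1}\;m_g\;m_{g0}m_{g1}\;m_g\;m_{g0}m_{g1}.
\]
The right-hand side leads from $S$ back to $S$. So $(\ast\ast)$ gives
\[
\eta_{u,u'}=\tau_{v,u}\tau_{u',w}\;\tau_{v,u'}\tau_{u,w}\;
\tau_{v,u}\tau_{u',w},
\]
and arrows attached to different cells commute.\qed

\noindent{\sc Proof of Theorem 1.} Let $f=1$ be a valid equation whose
source is the shape of $T$. The path $f$ leads from $T$ to a tree $T'$
in which every leaf has its old address. By $(\ast\ast)$ we have
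$f=t\,h(T^-,T'^-)$, where $t$ is a product of $\tau$'s.

By Lemma 1(b), the node of $T'$ at the old address of $u\in U$ is $u$ or
a twin of $u$. The other leaves of $T^-$ keep their addresses. So, by
the induction hypothesis, $h(T^-,T'^-)$ is a product of $\eta$'s. By
Proposition~3 the arrow $f$ is a product of $\tau$'s, and by
Proposition~2 it is 1.\qed

\section{\large\bf Two equations for complete shapes}
A shape is \emph{complete} when all its leaves have the same level. The
automorphism groups of these shapes are the categories
$\mathbf{C^m}(p^n)$ of \cite{DP07}.

\prop{Theorem 2}{Every valid equation whose source is a complete shape
follows from $(\psi c^m)$ and $(c^m\,\mathrm{I})$. Neither of the two
can be omitted.}

\dkz We repeat the induction of Section~4 with $T$, and hence $T^-$,
complete. On level $k$ there is a single run $(J_0,\ldots,J_k)$, with
$|J_j|=\binom kj$, and likewise on the preceding levels. So two distinct
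nodes in the same term are always twins. Therefore the proof of
Proposition~1 does not use $(D_n)$. The commutation of arrows attached
to different cells uses only $(c^m\,\mathrm{I})$, and Proposition~3 uses
besides only $(\psi c^m)$. It remains to derive (S1)--(S3).

Let $u,u'\in J_j$ be distinct, and let $v\in J_{j-1}$. Suppose that an
upper path $f$ brings a pair to the children of some address. Then
$\eta_{u,u'}f$ brings there the pair with $u$ and $u'$ exchanged. So, by
Proposition~1, conjugation by $\eta_{u,u'}$ exchanges $u$ and $u'$ in
the indices of the $\tau$'s. Put
\[
\theta=\tau_{v,u}\tau_{v,u'}\tau_{v,u}\,\eta_{u,u'}.
\]
On the $\tau$'s with indices in $J_j\times J_{j+1}$, conjugation by
$\theta$ acts as conjugation by $\eta_{u,u'}$ does. By Proposition~3,
\[
\theta=\tau_{u',w}\tau_{u,w}\tau_{u',w}\quad\mbox{for every }w\in J_{j+1}.
\]
With $a=\tau_{u,w}$ and $b=\tau_{u',w}$, the equation $\theta a\theta=b$
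says that $(ab)^3=1$. The commutation of $\theta$ with $\tau_{u'',w}$ is
(S2). The case where the common index is on the left is symmetric.

For (S3) we have $1\leq j\leq k-2$. So both cells are inner, and there
are $\binom{k-1}{j}\geq2$ possible parents. Hence $(u,w)$ and $(u',w')$
can be made siblings at once, and $ac=ca$. The two expressions for
$\theta$ given by $w$ and $w'$ yield $bab=cdc$. Therefore
$d=c\,aba\,c=acbca$.

Without $(\psi c^m)$, derivations preserve the parity of the number of
moves at the root, so $(\psi c^m)$ cannot be derived. Without
$(c^m\,\mathrm{I})$, the group of the complete shape of height 3 is
generated by the involutions $m,m_0,m_1$ subject to $(m_0m_1)^2=1$ and
$(mm_0m_1)^3=1$. This is the free product of the four-group and $S_3$
amalgamated over a subgroup of order 2, and it is infinite.\qed

\prop{Corollary 1}{Suppose that $(\psi c^m)$ and $(c^m\,\mathrm{I})$
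hold in a category in which every object is isomorphic to one of the
form $A\kon B$. Then all valid equations hold in this category.}

\dkz For every $n$, each object is isomorphic to a complete shape of
height $n$ filled with objects. A path is natural in the objects at the
leaves of its source. So each instance of a valid equation is conjugate
to an instance of a valid equation with a complete source.\qed

\section{\large\bf Every equation is needed}

\prop{Theorem 3}{Let $A$ be the source of an equation of $\E$. This
equation does not follow from any set $\E'$ of valid equations in which
no source is isomorphic to $A$.}

\dkz By symmetry we may disregard mirror images. Let $T$ be a tree of
shape $A$ and height $k+1$. Call a node \emph{idle} in a path when no
move is made at its parent. An idle node keeps its children throughout
the path.

Every instance of an equation of $\E'$ on a member of $\R(T)$ has an
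idle internal node other than the root. If the instance is not at the
root, the children of the root are idle. If it is at the root, then the
tree properly extends the source of the equation. An internal node that
is not internal in that source is then idle.

\vspace{1ex}

\noindent{\it The equation $(\psi c^m)$.} The number of moves at the
root is odd in $(\psi c^m)$, and $(\mathit{inv})$ and $(\mathit{com})$
preserve its parity. An instance from $\E'$ that is not at the root has
no such moves. An instance at the root has a source that $A$ properly
extends, and such a source has no twins. By $(\ast)$ the nodes 01 and 10
return to their places, so the number of moves at the root is even.
Hence $(\psi c^m)$ is not derivable.

\vspace{1ex}

In all the other cases $T$ has no twins. By $(\ast)$, every step of a
derivation replaces a path between two members of $\R(T)$ by a path
between the same two. We will define a multiplicative function $\varphi$
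from these paths to a group. It will be preserved by $(\mathit{inv})$
and $(\mathit{com})$, and will be 1 on the instances from $\E'$, but not
on the equation in question.

The \emph{graph} of a level has the internal nodes of this level as
vertices, and their adjacent pairs as edges. A path \emph{misses} an
edge when it makes no move at a common parent of its two vertices. Let
$k'=k-1$ for $(D_n)$, and $k'=k$ otherwise. The list of runs in
Section~3 shows that the graphs of the levels $1,\ldots,k$ are
connected, that those of the levels $2,\ldots,k'$ have at least three
vertices, and that those of the levels $1,\ldots,k'-1$ are stars.
Moreover, in these stars each vertex of degree one has an internal child
in every rearrangement. Indeed, by inspection of the sources, it has
either an internal child in an outer cell, or a child in an inner cell
all of whose nodes are internal.

Suppose that a path misses an edge of level $i$, where $1\leq i<k'$. A
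vertex of degree one on this edge is then idle, and so an internal child
of this vertex keeps its sibling throughout. If the sibling is a leaf,
all edges at this child are missed. If it is internal, some other edge
meets one of the two siblings, and that edge is missed. So the path
misses an edge of level $i+1$.

All edges at an idle node are missed. Therefore \emph{every instance
from $\E'$ misses an edge of level $k'$}, except that for $(D_n)$ it may
instead miss the only edge of level $k$.

\vspace{1ex}

\noindent{\it The equations other than $(D_n)$.} Let $\Gamma$ be the
following Coxeter group, whose generators are the edges of level $k$.
For $(c^m\,\mathrm{I})$ and $(B_n)$ there are two edges, and $\Gamma$ is
the infinite dihedral group $\tilde A_1$. In the other cases we impose
$(ab)^3=1$ for edges that meet, and $ab=ba$ for disjoint edges. This
gives $\tilde A_2$ for $(F_{n,r})$ and $(H_{n,r})$, and $\tilde A_3$ for
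$(K)$ and $(Q_n)$. Let $\varphi(f)$ be the product of the edges at whose
parents the last moves of $f$ are made.

Clearly $(\mathit{inv})$ preserves $\varphi$. In an instance of
$(\mathit{com})$, each of the two nodes has the same children on both
sides. If both moves are last moves, their edges are disjoint and
commute. So $(\mathit{com})$ preserves $\varphi$ too.

An instance from $\E'$ uses a proper subset of the edges, and such a
subset is a disjoint union of paths in the graph. These generators
satisfy the Coxeter relations of the group generated by the
corresponding transpositions of places. By $(\ast)$, the product of the
transpositions along the instance is the identity. So $\varphi$ is 1 on
the instance.

On $(c^m\,\mathrm{I})$ and $(B_n)$ the values of $\varphi$ are $(ab)^2$
and $(ab)^3$, which are not 1. On the other equations the value is
$V(a,b,c)$ or $W(a,b,c,d)$. If it were 1, then the symmetries of the
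presentation of $\Gamma$, together with Lemmas 3 and 4, would make
$\Gamma$ a quotient of $S_4$. But $\Gamma$ is infinite.

\vspace{1ex}

\noindent{\it The equation $(D_n)$.} We use $x,y,z$ as names of the
nodes at these addresses in $T$. The inner cell of level $k$ consists of
one internal node and two leaves. A last move is always made at $z$, at
a moment when these leaves are the right children of $x$ and $y$. Label
the move $a$ or $b$ according to which leaf is under $x$. Let $\varphi$
be the product of the labels in the infinite dihedral group.

The right child of $x$ is changed only by a move at a common parent of
$x$ and $z$, and $(\mathit{com})$ does not permute such a move with
$m_z$. So $(\mathit{inv})$ and $(\mathit{com})$ preserve $\varphi$.

In an instance from $\E'$, either there is no last move, or one of $x$
and $y$ is idle. So all its last moves have the same label. They all
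transpose the same two leaves, so their number is even, and $\varphi$ is
1. In $(D_n)$, however, the two last moves have different labels.\qed

The sources in $\E$ are pairwise nonisomorphic, and isomorphic shapes
have the same height. So Theorems 1 and 3 yield the following.

\prop{Corollary 2}{The set $\E$ is complete and independent. Every
complete set has at least $4$ equations of height $3$, at least $11$ of
height $4$, and at least $4h-6$ of each height $h\geq5$, and $\E$
attains all these bounds. In particular, no finite set of equations
yields coherence for medial commutativity.}

\section{\large\bf The unit object}
In this section $c^m$ is only a natural transformation, which we write
$c$, and $\circ$ is composition in the usual order. We have an object
$\top$ and natural isomorphisms $\delta_A:A\kon\top\str A$ and
$\sigma_A:\top\kon A\str A$. We assume $(\psi c^m)$ in the form
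$m\,m_0m_1\,m=m_0m_1\,m\,m_0m_1$, together with
\[
\begin{array}{ll}
(\psi\delta)&\delta_{A\kon B}=(\delta_A\kon\delta_B)\circ
 c_{A,B,\top,\top}\circ(1\kon\delta_\top^{-1}),\\[1ex]
(\psi\sigma)&\sigma_{A\kon B}=(\sigma_A\kon\sigma_B)\circ
 c_{\top,\top,A,B}\circ(\delta_\top^{-1}\kon1).
\end{array}
\]
It is proved in \cite{DP07} (Section~2) that one obtains exactly
symmetric monoidal categories by supposing further
\[
\mbox{(VI)}\quad c_{A,C,B,D}\circ c_{A,B,C,D}=1,\qquad\quad
\mbox{(VII)}\quad\delta_\top=\sigma_\top.
\]
Elgueta (\cite{E25}, Section~2) derives (VI) and (VII) when $c$ is
invertible, $c_{A,\top,\top,B}=1$, and four unit equations hold in place
of the two above. Less is enough. The proof below uses an instance of
the hexagon similar to his.

\prop{Theorem 4}{The equation {\rm(VII)} follows from $(\psi\delta)$ and
$(\psi\sigma)$. With $(\psi c^m)$, the equation {\rm(VI)} holds if and
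only if every $c_{A,\top,\top,B}$ is a monomorphism. This last condition
does not follow from the other assumptions.}

\dkz Naturality gives $\delta_{\top\kon\top}=\delta_\top\kon1$ and
$\sigma_{\top\kon\top}=1\kon\sigma_\top$. So $(\psi\delta)$ gives
$c_{\top,\top,\top,\top}=1$, and then $(\psi\sigma)$ gives
$(\sigma_\top\circ\delta_\top^{-1})\kon1_\top=1$. The functor
$-\kon\top$ is faithful, and (VII) follows.

Because of (VII), we may replace $\kon$ by an isomorphic biendofunctor
with $A\kon\top=\top\kon A=A$, the isomorphism being $\delta$, $\sigma$
or the identity. We transport $c$, $\delta$ and $\sigma$ along it. Then
$\delta$ and $\sigma$ become identities, and
$c_{A,B,\top,\top}=c_{\top,\top,A,B}=1$. Put
\[
n_{A,B}=c_{A,\top,\top,B},\qquad e_{A,B}=c_{A,\top,B,\top},\qquad
e'_{A,B}=c_{\top,A,\top,B}.
\]
Each of these is the identity when $A$ or $B$ is $\top$. On
$((A\kon\top)\kon(B\kon\top))\kon((\top\kon C)\kon(\top\kon D))$ the
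equation $(\psi c^m)$ reads
\[
c_{A,C,B,D}\circ(n_{A,C}\kon n_{B,D})\circ c_{A,B,C,D}
=n_{A\kon B,C\kon D}\circ(e_{A,B}\kon e'_{C,D}).
\]
For $B=C=\top$ this says $n\circ n=n$. For $B=D=\top$ it says
$n\circ e=n$, and for $A=C=\top$ it says $n\circ e'=n$. If the arrows
$n$ are monomorphisms, then $n$, $e$ and $e'$ are identities, and the
displayed equation is (VI). The converse is clear.

For the last assertion take the natural numbers as objects, each with
the multiplicative monoid $\{0,1\}$ of endomorphisms, and no other
arrows. Let $\kon$ add objects and multiply arrows, let $\top$ be the
number 0, and let $\delta$ and $\sigma$ be identities. Put
$c_{A,B,C,D}=0$ if $A+B>0$ and $C+D>0$, and $c_{A,B,C,D}=1$ otherwise.
This is natural, and $(\psi\delta)$ and $(\psi\sigma)$ hold. Each side
of $(\psi c^m)$ is 0 exactly when at least two of the four objects on
level 2 of its source are positive. So $(\psi c^m)$ holds, while
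$c_{1,\top,\top,1}=0$ is not a monomorphism.\qed

\end{document}
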